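\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\YY}{\mathbf{Y}}
\DeclareMathOperator{\Cayley}{Cayley}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Iterated Minkowski products and the reconstruction of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B15, 20F65, 05C25, 11P70}
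\keywords{Minkowski product, topological conjugacy, sheltered hull, Cayley graph}

\begin{document}

\begin{abstract}
A finite generating set $A$ of a group $\Gamma$ defines a continuous map
$W\mapsto WA$ on the space of subsets of $\Gamma$. Epperlein and Meyerovitch
showed that its topological conjugacy class determines the growth type and the
amenability of $\Gamma$ and, for $\Gamma=\Z^d$, the volume of the convex hull of
$A$. We show that for large classes of groups it determines a Cayley graph.
Suppose that $\Gamma$ has superlinear polynomial growth, is acylindrically
hyperbolic, or is a discrete strongly irreducible subgroup of $\SL_m(\R)$. Then
every group carrying a conjugate system shares a Cayley graph with $\Gamma$, and
in particular is quasi-isometric to it. Among all torsion-free non-cyclic groups
we recover the sheltered hull operator and the exact size of all large balls, and
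in the absence of dead ends we recover the given Cayley graph. For $\Z^d$,
$d\ge2$, we recover all large iterated sumsets of $A$ up to $\GL_d(\Z)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be an infinite group and let $A\subseteq\Gamma$ be a finite set with
$1\in A$ and $\Gamma=\bigcup_n A^n$. We refer to $A$ as a \emph{generating set}
and to $(\Gamma,A)$ as a \emph{finitely generated group}. Symmetry of $A$ is not
assumed. On the Cantor space $\PP(\Gamma)$ of subsets of $\Gamma$ consider the
map
\[\varphi_A(W)=WA.\]
This map depends only on the directed graph $\Cayley(\Gamma,A)$, so isomorphic
Cayley graphs give topologically conjugate maps. This paper is about the
converse.

The study of $\varphi_A$ up to topological conjugacy was begun by Epperlein and
Meyerovitch \cite{EM}. They call a property of $(\Gamma,A)$ \emph{dynamically
recognizable} if it is determined by the conjugacy class of $\varphi_A$. They
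proved that growth type and amenability are recognizable, as is the exponential
growth rate among groups of bounded dead end depth. For $\Z^d$ they recovered $d$
and the volume of $\conv(A)$. They also showed that for $d\geq2$ the natural
extensions of these maps are all conjugate to one north-south system, so that
none of this information survives in the natural extension.

We prove that if $\varphi_{A_1}$ and $\varphi_{A_2}$ are topologically conjugate,
then $(\Gamma_1,A_1)$ and $(\Gamma_2,A_2)$ are related as follows.
\begin{itemize}
\item Suppose that $\Gamma_1$ is not virtually cyclic, and that it has polynomial
growth, is acylindrically hyperbolic, or is a discrete strongly irreducible
subgroup of $\SL_m(\R)$. Then there are generating sets $B_i\supseteq A_i$ with
\[\Cayley(\Gamma_1,B_1)\cong\Cayley(\Gamma_2,B_2),\]
see Theorem~\ref{thm:main}. Nothing is assumed about $\Gamma_2$, $A_1$ or $A_2$.
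It follows that hyperbolicity and the number of ends are recognizable among all
groups.
\item If both groups are torsion-free and non-cyclic, then $|A_1^n|=|A_2^n|$ for
all large $n$, see Theorem~\ref{thm:growth}. If moreover neither has dead ends,
then $\Cayley(\Gamma_1,A_1)\cong\Cayley(\Gamma_2,A_2)$, see
Corollary~\ref{cor:exact}.
\item If $\Gamma_1=\Gamma_2=\Z^d$ with $d\ge2$, then some $g\in\GL_d(\Z)$ maps
the $n$-fold sumset of $A_1$ onto that of $A_2$ for all large $n$. If $A_1$ is
the set of lattice points of a polytope, then $g(A_1)=A_2$, see
Theorem~\ref{thm:Zd}.
\end{itemize}
As a relation between the two groups, the first conclusion is best possible,
since groups that share a Cayley graph carry conjugate systems. The passage to
larger generating sets cannot be avoided in general
(Example~\ref{ex:torsion}). We do not know whether the first conclusion holds for
all groups.

The invariants of \cite{EM} listed above come from counting preimages. Our main
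tool is topological. A set $Z$ that lies very far from a finite set $M$ may still
absorb it, in the sense that the orbits of $Z$ and $Z\cup M$ merge. Letting $Z$
tend to the empty set, we obtain a hull operator on $\PP(\Gamma)$ that every
conjugacy respects. In torsion-free non-cyclic groups it turns out to be the
sheltered hull of \cite{EM}.

Section~\ref{sec:remote} introduces this operator, and Section~\ref{sec:tf}
applies it to torsion-free groups. Section~\ref{sec:tame} constructs the common
Cayley graph and treats groups in which finite sets have finite hulls. Hulls can
be infinite in groups of polynomial growth, which are the subject of
Section~\ref{sec:poly}. Section~\ref{sec:Zd} specializes to $\Z^d$, and
Section~\ref{sec:limits} contains the example and two open questions.

\section{The remote hull}\label{sec:remote}

Throughout, $\Phi$ denotes a topological conjugacy from $\varphi_{A_1}$ to
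$\varphi_{A_2}$. The only fixed points of $\varphi_A$ are $\emptyset$ and
$\Gamma$, and all other orbits converge to $\Gamma$. Hence
$\Phi(\emptyset)=\emptyset$ and $\Phi(\Gamma_1)=\Gamma_2$. Left translations are
self-conjugacies of $\varphi_A$. We write $A^{-n}=(A^{-1})^n$, so that
\begin{equation}\label{eq:miss}
c\notin MA^n\iff cA^{-n}\cap M=\emptyset.
\end{equation}

Following \cite{EM}, put
\[S^n_A(M)=\{v\in\Gamma: vA^n\subseteq MA^n\},\qquad S_A(M)=\bigcup_n S_A^n(M).\]
The set $S^n_A(M)$ is the largest set with the same image as $M$ under
$\varphi_A^n$. It increases with $n$, and $S_A^k(S_A^n(M))=S_A^n(M)$ for
$k\le n$. A set $W$ is \emph{sheltered} if $S_A(W)=W$. The \emph{sheltered hull}
$S_A(M)$ is the smallest sheltered set containing $M$.

\subsection{An invariant hull operator}

\begin{defn}
A \emph{remote sequence} is a sequence $(n_j,Z_j)$ of integers $n_j\to\infty$ and
sets $Z_j\to\emptyset$ in $\PP(\Gamma)$. Its \emph{shelter} is the set of points
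that lie in $S_A^{n_j}(Z_j)$ for all large $j$. The \emph{remote hull} $R_A(M)$
is the intersection of all shelters containing $M$, or $\Gamma$ if there are
none.
\end{defn}

The operator $R_A$ is monotone and idempotent, and it commutes with left
translations. Every shelter $W$ is sheltered. Indeed, if $vA^k\subseteq WA^k$,
then $vA^k\subseteq W'A^k$ for a finite $W'\subseteq W$, so
$v\in S_A^k(S_A^{n_j}(Z_j))=S_A^{n_j}(Z_j)$ for large $j$. Therefore
\[M\subseteq S_A(M)\subseteq R_A(M).\]

\begin{lem}\label{lem:dynamical}
A set $M$ is contained in the shelter of $(n_j,Z_j)$ if and only if there are
sets $M_j\to M$ with $\varphi_A^{n_j}(M_j)=\varphi_A^{n_j}(Z_j)$.
\end{lem}
\begin{proof}
Such sets $M_j$ satisfy $M_j\subseteq S_A^{n_j}(Z_j)$, so their limit is
contained in the shelter. Conversely, if $M$ is contained in the shelter, take
$M_j=Z_j\cup(M\cap S_A^{n_j}(Z_j))$.
\end{proof}

\begin{prop}\label{prop:invariance}
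For all $M,N\subseteq\Gamma_1$,
\[N\subseteq R_{A_1}(M)\iff\Phi(N)\subseteq R_{A_2}(\Phi(M)).\]
\end{prop}
\begin{proof}
The map $(n_j,Z_j)\mapsto(n_j,\Phi(Z_j))$ is a bijection between the remote
sequences of the two systems. By Lemma~\ref{lem:dynamical}, a set is contained in
the shelter of a sequence exactly when its image is contained in the shelter of
the corresponding sequence. Finally, $N\subseteq R_A(M)$ says that every shelter
containing $M$ contains $N$.
\end{proof}

Write $K=R_A(\{1\})$ and $K_i=R_{A_i}(\{1\})$. Then $R_A(\{v\})=vK$, and every
remote hull is a union of translates of $K$.

\begin{prop}\label{prop:cosets}
Suppose that $K_1$ is finite. Then $K_1$ and $K_2$ are subgroups of the same
order, and there is a bijection $\bar\Phi:\Gamma_1/K_1\to\Gamma_2/K_2$ with
$\Phi(\PP(Q))=\PP(\bar\Phi(Q))$ for every coset $Q$. Applying $\bar\Phi$ to
unions of cosets, we have for every $M\subseteq\Gamma_1$
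\begin{equation}\label{eq:hulls}
R_{A_2}(\Phi(M))=\bar\Phi(R_{A_1}(M))=R_{A_2}(\bar\Phi(MK_1)).
\end{equation}
\end{prop}
\begin{proof}
By Proposition~\ref{prop:invariance}, $\Phi$ maps $\PP(K_1)$ onto
$\PP(R_{A_2}(\Phi(\{1\})))$. So $R_{A_2}(\Phi(\{1\}))$ is finite. It contains a
translate of $K_2$, so $K_2$ is finite too. If $g\in K_i$, then
$gK_i=R_{A_i}(\{g\})\subseteq K_i$. Thus $K_i$ is a subgroup.

Call a non-empty set $M$ \emph{minimal} if $M\subseteq R_A(N)$ for every
non-empty $N\subseteq R_A(M)$. Taking $N$ to be a point of $M$ shows that a
minimal set lies in one left coset of $K$. Conversely, the hull of a non-empty
subset of a coset is that coset, so all such subsets are minimal. Two minimal
sets $M,N$ lie in the same coset if and only if $N\subseteq R_A(M)$.
Proposition~\ref{prop:invariance} now gives the bijection $\bar\Phi$, and with it
$|K_1|=|K_2|$.

The first equality in \eqref{eq:hulls} is Proposition~\ref{prop:invariance}
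applied to the subsets of each coset. It shows that $\bar\Phi$ induces an
inclusion-preserving bijection between the remote hulls in $\Gamma_1$ and those
in $\Gamma_2$. Since $R_{A_1}(M)$ is the smallest hull containing $MK_1$, the
second equality follows.
\end{proof}

\subsection{Constructing shelters}

To use these propositions we need upper bounds for $R_A$. They depend on how
nearly two large balls can coincide. Put
\[\delta_n(g)=|gA^{-n}\setminus A^{-n}|,\qquad
T_{n,C}=\{g\in\Gamma:\delta_n(g)\le C\}.\]
Note that $\delta_n(g^{-1})=\delta_n(g)$ and
$\delta_n(gh)\le\delta_n(g)+\delta_n(h)$.

\begin{lem}\label{lem:separate}
Let $M\subseteq\Gamma$ and $v\in\Gamma$. Suppose that for every $C$ there are
$n\ge C$ and $c\in vA^n$ with $cT_{n,C}\cap MA^n=\emptyset$. Then
$v\notin R_A(M)$.
\end{lem}
\begin{proof}
Let $F_j$ be finite sets increasing to $\Gamma$. Choose $n_j$ and $c_j$ for
$C=|F_j|$, and put
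\[Z_j=\Gamma\setminus(c_jA^{-n_j}\cup F_j).\]
Then $(n_j,Z_j)$ is a remote sequence. By \eqref{eq:miss}, a point $y$ lies
outside $Z_jA^{n_j}$ if and only if $yA^{-n_j}\subseteq c_jA^{-n_j}\cup F_j$.
This holds for $y=c_j\in vA^{n_j}$, so $v\notin S_A^{n_j}(Z_j)$. It can only hold
for $y\in c_jT_{n_j,|F_j|}$, so $MA^{n_j}\subseteq Z_jA^{n_j}$, that is,
$M\subseteq S_A^{n_j}(Z_j)$. The shelter therefore contains $M$ and not $v$.
\end{proof}

\begin{lem}\label{lem:move}
If $\Gamma$ is not virtually cyclic and $g$ has infinite order, then
$\delta_n(g)\ge n+1$ and $|gA^n\setminus A^n|\geq n+1$.
\end{lem}
\begin{proof}
The sets $\langle g\rangle A^{k}$ increase strictly with $k$, since otherwise one
of them would be $\Gamma$ and $\langle g\rangle$ would have finite index. Hence
$A^{n}$ meets at least $n+1$ cosets $\langle g\rangle x$. In each of them take
the largest $i$ with $g^ix\in A^{n}$. Then $g^{i+1}x\in gA^{n}\setminus A^{n}$.
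The same argument applies to the generating set $A^{-1}$.
\end{proof}

\begin{cor}\label{cor:RS}
If $\Gamma$ is torsion-free and non-cyclic, then $R_A=S_A$ and $K=\{1\}$.
\end{cor}
\begin{proof}
Such a group is not virtually cyclic, so $T_{n,C}=\{1\}$ for $n\ge C$. If
$v\notin S_A(M)$, then $vA^n\setminus MA^n$ is non-empty for every $n$, and
Lemma~\ref{lem:separate} gives $v\notin R_A(M)$. By Lemma~\ref{lem:move},
$gA^n\subseteq A^n$ forces $g=1$.
\end{proof}

\begin{rem}
For symmetric $A$, the set $S_A(\{1\})$ is the annihilator of the horofunction
boundary studied by Bodart, Ron-George and Yadin \cite{BRY}, who show that it is
a locally finite subgroup. The set $K$ can be larger. For $(\Z,\{-1,0,1\})$ it is
all of $\Z$, which is why our method does not apply to virtually cyclic groups.
\end{rem}

\section{Torsion-free groups}\label{sec:tf}

\subsection{Recovering the sheltered hull}

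\begin{thm}\label{thm:tf}
Let $\Gamma_1,\Gamma_2$ be torsion-free and non-cyclic. There is a bijection
$f:\Gamma_1\to\Gamma_2$ with $\Phi(\{v\})=\{f(v)\}$ for all $v$, and
\[S_{A_2}(\Phi(M))=f(S_{A_1}(M))=S_{A_2}(f(M))\]
for all $M\subseteq\Gamma_1$. For every $n$, the map $f$ is an isomorphism from
$\Cayley(\Gamma_1,S_{A_1}(A_1^n))$ to $\Cayley(\Gamma_2,S_{A_2}(A_2^n))$. (These
graphs need not be locally finite.)
\end{thm}
\begin{proof}
The first statement is Proposition~\ref{prop:cosets} combined with
Corollary~\ref{cor:RS}. For the second, take $M=uA_1^n$, so that
$\Phi(M)=f(u)A_2^n$. We get $f(uS_{A_1}(A_1^n))=f(u)S_{A_2}(A_2^n)$.
\end{proof}

Let $|g|_A$ be the least $n$ with $g\in A^n$. A \emph{dead end} is an element $g$
with $|ga|_A\le|g|_A$ for all $a\in A$. If there are no dead ends, then $gA^n$
contains an element of length $|g|_A+n$ for all $g$ and $n$, so $A$ is sheltered.
The case $n=1$ of Theorem~\ref{thm:tf} gives a complete classification.

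\begin{cor}\label{cor:exact}
Let $\Gamma_1,\Gamma_2$ be torsion-free and non-cyclic, and let $A_1,A_2$ be
sheltered, as is the case when there are no dead ends. Then $\varphi_{A_1}$ and
$\varphi_{A_2}$ are topologically conjugate if and only if
$\Cayley(\Gamma_1,A_1)\cong\Cayley(\Gamma_2,A_2)$.
\end{cor}

\subsection{The growth function}

We now count preimages, as in \cite{EM}. For $N\subseteq\Gamma$ let
\[p(N)=|\varphi_A^{-1}(\{N\})|,\qquad I(N)=\{v\in\Gamma: vA\subseteq N\}.\]
If $p(N)>0$, then $I(N)$ is the largest preimage of $N$. The next lemma holds in
every group, and its last part is due to \cite{EM}.

\begin{lem}\label{lem:count}\leavevmode
\begin{enumerate}[(a)]
\item If $N\subseteq N'$ both lie in the image of $\varphi_A$, then
$P\mapsto P\cup(I(N')\setminus I(N))$ maps the preimages of $N$ injectively to
preimages of $N'$. In particular $p(N)\le p(N')$.
\item If $N$ and $N'$ are disjoint, then $p(N\cup N')\ge p(N)p(N')$.
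\item $2\le p(A^n)\le 2^{|A^n|}$ for all large $n$.
\item Conjugacies map finite sets to finite sets.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), note that a preimage $P$ of $N$ satisfies $P\subseteq I(N)$ and
$PA=I(N)A$. Part (b) and the upper bound in (c) hold because every preimage of a
set is a subset of it. If $AA^{-1}\subseteq A^{n-1}$, then both $A^{n-1}$ and
$A^{n-1}\setminus\{1\}$ are preimages of $A^n$, which completes (c). By (a)--(c),
a set $M$ is finite if and only if $p(MA^n)<\infty$ for all $n\geq1$. This
gives (d).
\end{proof}

\begin{lem}\label{lem:holes}
Let $\Gamma_1,\Gamma_2$ be torsion-free and non-cyclic. There is a bijection
$h:\Gamma_1\to\Gamma_2$ with
$\Phi(\Gamma_1\setminus\{c\})=\Gamma_2\setminus\{h(c)\}$ for all $c$.
\end{lem}
\begin{proof}
Let $(\Gamma,A)$ be either of the two groups. For finite $N$ put
\[\rho(N)=\frac{p(N)}{\max\{p(N'):N'A=NA\}},\]
with $\rho(N)=0$ if $p(N)=0$. Let $\omega(M)$ be the upper limit of $\rho(N)$ as
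finite sets $N$ tend to $M$. By Lemma~\ref{lem:count}(d), $\omega$ is preserved
by conjugacies. In particular $\omega_0=\omega(\Gamma\setminus\{c\})$ does not
depend on $c$. We show that $\omega_0>0$, and that $\omega(M)\le\omega_0/2$
whenever $MA=\Gamma$ and $M$ omits at least two points. The complements of
singletons are then exactly the maximizers of $\omega$ on
$\varphi_A^{-1}(\{\Gamma\})\setminus\{\Gamma\}$, which proves the lemma.

Fix $c$ and put $D=cA^{-1}AA^{-1}$. By Lemma~\ref{lem:move},
\begin{equation}\label{eq:two}
|yA^{-1}\setminus cA^{-1}|\ge2\qquad\text{for all } y\ne c.
\end{equation}
Removing $cA^{-1}$ from a set $P$ can only remove points $y\in cA^{-1}A$ from
$PA$, and for these $yA^{-1}\subseteq D$. Hence
\begin{equation}\label{eq:punch}
(P\setminus cA^{-1})A=PA\setminus\{c\}\qquad\text{whenever } P\supseteq D.
\end{equation}

Let $N_j=P_jA$ be finite sets with $N_jA\to\Gamma$, and put
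$N_j^*=S_A^2(P_j)A$. This is the largest set in the image of $\varphi_A$ that is
mapped to $N_jA$. By Lemma~\ref{lem:count}(a), the denominator of $\rho(N_j)$ is
$p(N_j^*)$. We have $N_j^*\to\Gamma$, so the sets $Y_j=N_j^*\setminus\{c\}$ tend
to $\Gamma\setminus\{c\}$ and satisfy $Y_jA=N_jA$ for large $j$. By
\eqref{eq:punch}, for large $j$ the map $P\mapsto(P\cup D)\setminus cA^{-1}$
sends preimages of $N_j^*$ to preimages of $Y_j$. It is at most
$2^{|D|}$-to-one, so $\rho(Y_j)\ge2^{-|D|}$. Taking $P_j=A^j$ we get
$\omega_0>0$.

Now suppose that $N_j\to M$, where $MA=\Gamma$ and $M$ omits $c$ and another
point $c'$. For large $j$ we have $N_j\subseteq Y_j$. Put
$\Delta_j=I(Y_j)\setminus I(N_j)$ and fix $z\in c'A^{-1}\setminus cA^{-1}$. For
large $j$ we have $z\in\Delta_j$, and every $y\in zA\setminus N_j$ satisfies
$y\neq c$ and $yA^{-1}\setminus cA^{-1}\subseteq\Delta_j$. By \eqref{eq:two},
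every such $y$ lies in $(\Delta_j\setminus\{z\})A$. So each preimage $P$ of $N_j$
yields two preimages of $Y_j$, namely $P\cup\Delta_j$ and
$P\cup(\Delta_j\setminus\{z\})$, and all of these are distinct. Thus
$2\rho(N_j)\le\rho(Y_j)$, and $\omega(M)\le\omega_0/2$.
\end{proof}

\begin{thm}\label{thm:growth}
Let $\Gamma_1,\Gamma_2$ be torsion-free and non-cyclic. If $\varphi_{A_1}$ and
$\varphi_{A_2}$ are topologically conjugate, then $|A_1^n|=|A_2^n|$ for all
sufficiently large $n$.
\end{thm}
\begin{proof}
Let $f$ and $h$ be as in Theorem~\ref{thm:tf} and Lemma~\ref{lem:holes}. By
continuity of $\Phi$ at $\{1\}$, there is a finite set $F\ni1$ such that
$f(1)\in\Phi(N)$ whenever $N\cap F=\{1\}$. Let $n\ge|F|$ and $c\notin A_1^n$, and
put
\[N=\{1\}\cup\bigl(\Gamma_1\setminus(cA_1^{-n}\cup F)\bigr).\]
By \eqref{eq:miss} and Lemma~\ref{lem:move}, $NA_1^n=\Gamma_1\setminus\{c\}$.
Therefore $\Phi(N)A_2^n=\Gamma_2\setminus\{h(c)\}$, and so
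$h(c)\notin f(1)A_2^n$. This shows that $h^{-1}(f(1)A_2^n)\subseteq A_1^n$, so
$|A_2^n|\le|A_1^n|$. Exchanging the two groups gives the reverse inequality.
\end{proof}

\section{Common Cayley graphs}\label{sec:tame}

\subsection{Tame groups}

If $K$ is finite, then by Proposition~\ref{prop:cosets} the group of
self-conjugacies of $\varphi_A$ acts on $\Gamma/K$. The action is transitive,
since the group contains the left translations.

\begin{defn}
We call $(\Gamma,A)$ \emph{tame} if $K$ is finite and the point stabilizers of
this action have finite orbits on $\Gamma/K$.
\end{defn}

\begin{thm}\label{thm:tame}
Let $(\Gamma_1,A_1)$ be tame. If $\varphi_{A_1}$ and $\varphi_{A_2}$ are
topologically conjugate, then there are finite generating sets
$B_i\supseteq A_i$ with $\Cayley(\Gamma_1,B_1)\cong\Cayley(\Gamma_2,B_2)$.
\end{thm}
\begin{proof}
Identify $\Gamma_1/K_1$ with $\Gamma_2/K_2$ by $\bar\Phi$, and let $G$ be the
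group of permutations of this set induced by self-conjugacies of
$\varphi_{A_1}$. If $\lambda$ is a left translation of $\Gamma_2$, then
$\Phi^{-1}\lambda\Phi$ is such a self-conjugacy. So $G$ contains the left
translations of both groups.

Let $E$ be the union of the $G$-orbits of the finitely many pairs $(K_i,aK_i)$
with $a\in A_i$ and $i=1,2$. By tameness, each coset is the first entry of only
finitely many pairs in $E$. Hence
\[B_i=\{g\in\Gamma_i:(K_i,gK_i)\in E\}\]
is a finite set containing $A_i$. We have $v\in uB_i$ if and only if
$(uK_i,vK_i)\in E$. Since $|K_1|=|K_2|$, the map $\bar\Phi$ lifts to a bijection
$\Gamma_1\to\Gamma_2$, and any such lift is an isomorphism of the two Cayley
graphs.
\end{proof}

\subsection{Groups with finite hulls}

Fix a non-principal ultrafilter $\UU$ on the positive integers, and put
\[\Lambda_r(A)=\{g\in\Gamma:\lim_{n\to\UU}|gA^n\setminus A^{n+r}|<\infty\}.\]
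This set contains $S_A(A^r)$. We say that $A$ has \emph{finite hulls} if $S_A(M)$
is finite for every finite $M$.

\begin{lem}\label{lem:criterion}
Suppose that $A$ and $A^{-1}$ have finite hulls and that $T=\Lambda_0(A^{-1})$ is
finite. Then $(\Gamma,A)$ is tame.
\end{lem}
\begin{proof}
Write $B=A^{-1}$ and choose $q$ with $A\subseteq B^q$. Fix $C$, and let $n\ge C$
and $g\in T_{n,C}$. Since $|gB^C|>C$, the set $gB^C$ meets $B^n$, so
$|g|_B\le n+qC$. Every point of $gB^n$ is reached from $g$ by a directed path of
$\Cayley(\Gamma,B)$ inside $gB^n$. Along such a path $|\cdot|_B$ increases by at
most one in each step, and it takes at most $C$ values greater than $n$. Hence
$gB^n\subseteq B^{n+(q+1)C}$.

So for all $n\ge C$, the set $T_{n,C}$ is contained in the finite set
$S_B(B^{(q+1)C})$. For each $g\notin T$ we have $g\notin T_{n,C}$ for
$\UU$-almost every $n$. Therefore $T_{n,C}\subseteq T$ for some $n\ge C$.

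Choose $t$ with $T^{-1}\subseteq A^t$. If $v\notin S_A(MA^t)$, then for every $n$
there is $c\in vA^n\setminus MA^{n+t}$, and $cT$ does not meet $MA^n$.
Lemma~\ref{lem:separate} now gives $R_A(M)\subseteq S_A(MA^t)$. Thus finite sets
have finite remote hulls, and in particular $K$ is finite.

If a self-conjugacy $\Psi$ fixes the point $K$ of $\Gamma/K$, then
$\Psi(K)\subseteq K$, and by \eqref{eq:hulls}
\[\bar\Psi(R_A(KA^n))=R_A(\Psi(K)A^n)\subseteq R_A(KA^n).\]
These finite sets exhaust $\Gamma$, so the stabilizer of $K$ has finite orbits.
\end{proof}

\begin{prop}\label{prop:finitehulls}
Suppose that $\Gamma$ is not virtually cyclic and has no infinite torsion
subgroup. If $A$ and $A^{-1}$ have finite hulls, then $(\Gamma,A)$ is tame.
\end{prop}
\begin{proof}
Since $\delta_n$ is symmetric and subadditive, $\Lambda_0(A^{-1})$ is a subgroup.
By Lemma~\ref{lem:move} it is a torsion group, hence finite.
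\end{proof}

It is asked in \cite{EM} which groups have finite hulls, and whether this depends
on the generating set. The next criterion applies to all generating sets at once.

\begin{lem}\label{lem:wander}
Suppose that for every infinite $\Lambda\subseteq\Gamma$ there are a non-empty
$\Gamma$-set $\Omega$, a subset $U\subseteq\Omega$ and elements
$g_1,g_2,\ldots\in\Lambda$ such that finitely many translates of $U$ cover
$\Omega$ and the sets $g_jU$ are pairwise disjoint. Then every generating set $A$
of $\Gamma$ has finite hulls, and $(\Gamma,A)$ is tame.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:criterion} it suffices to show that $\Lambda_r(A)$ is finite
for all $A$ and $r$. Otherwise apply the hypothesis to $\Lambda=\Lambda_r(A)$.
Choose $s$ with $A^{-s}U=\Omega$, fix $\xi\in\Omega$, and let
$P_n=\{g\in A^{n+s}:g\xi\in U\}$. Then $A^n\subseteq A^{-s}P_n$, so
$|P_n|\ge|A^n|/|A^s|$. The sets $g_jP_n$ are pairwise disjoint, and
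\[g_jP_n\subseteq A^{n+r+s}\cup(g_jA^n\setminus A^{n+r})A^s.\]
Hence for every $J$,
\[J\,\frac{|A^n|}{|A^s|}\le|A^n|\,|A^{r+s}|
+|A^s|\sum_{j=1}^J|g_jA^n\setminus A^{n+r}|.\]
Dividing by $|A^n|$ and taking the limit along $\UU$ gives
$J\le|A^s|\,|A^{r+s}|$. This is false for large $J$.
\end{proof}

A group is \emph{acylindrically hyperbolic} if it has a non-elementary
acylindrical action on a hyperbolic space \cite{Osin}. Examples are
non-elementary hyperbolic groups, groups with infinitely many ends, and most
mapping class groups.

\begin{prop}\label{prop:acyl}
If $\Gamma$ is acylindrically hyperbolic, then $(\Gamma,A)$ is tame.
\end{prop}
\begin{proof}
We use the projections of Bestvina, Bromberg and Fujiwara
\cite[Theorem H and Section 2.2]{BBF}. Fix a loxodromic element $\gamma$ for an
action as above, and let $\YY$ be the set of parallel classes of translates of an
orbit of $\gamma$. The group $\Gamma$ acts transitively on $\YY$. The stabilizer
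of $Y\in\YY$ is virtually cyclic and contains a conjugate $\gamma_Y$ of $\gamma$
that translates along $Y$. For $X,Z\ne Y$ let $d_Y(X,Z)$ be the diameter of the
union of the nearest point projections of $X$ and $Z$ to $Y$. These functions are
$\Gamma$-invariant and symmetric, and they satisfy the triangle inequality. The
cited theorem provides $\theta$ such that $d_Y(X,X)\le\theta$ and, for distinct
$X,Y,Z$,
\begin{equation}\label{eq:behrstock}
\min\{d_Y(X,Z),d_X(Y,Z)\}\le\theta.
\end{equation}
For $X\ne Y$ we have $d_Y(X,\gamma_Y^nX)\to\infty$. In particular no non-trivial
power of $\gamma_Y$ fixes $X$, so only finitely many elements fix both $X$ and
$Y$.

Let $\Lambda\subseteq\Gamma$ be infinite. By the last observation there are
$Y\in\YY$ and $g_1,g_2,\ldots\in\Lambda$ such that the $g_jY$ are pairwise
distinct. Choose $X_1,X_2,X_3\ne Y$ at mutual $d_Y$-distance greater than
$4\theta$, and put
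\[U_i=\{Z\in\YY\setminus\{Y\}:d_Y(Z,X_i)\le\theta\}.\]

Two translates of $U_i$ cover $\YY$. Indeed, choose $e$ fixing $X_i$ with
$d_{X_i}(Y,eY)>2\theta$. We have $X_i\in U_i$. Any other $Z$ satisfies
$d_{X_i}(Z,Y)>\theta$ or $d_{X_i}(e^{-1}Z,Y)>\theta$, so $Z\in U_i\cup eU_i$ by
\eqref{eq:behrstock}.

Now let $j<k$. Each of $g_j^{-1}g_kY$ and $g_k^{-1}g_jY$ is within $d_Y$-distance
$2\theta$ of at most one $X_i$. Choose $i=i(j,k)$ such that neither is within
$2\theta$ of $X_i$. An element $Z\in g_jU_i\cap g_kU_i$ would satisfy
$d_{g_jY}(Z,g_kY)>\theta$ and $d_{g_kY}(Z,g_jY)>\theta$, contradicting
\eqref{eq:behrstock}. So $g_jU_i\cap g_kU_i=\emptyset$. By Ramsey's theorem,
$i(j,k)$ is constant on the pairs from some infinite set of indices, and
Lemma~\ref{lem:wander} applies.
\end{proof}

A subgroup of $\SL_m(\R)$ is \emph{strongly irreducible} if it preserves no
finite union of non-zero proper subspaces of $\R^m$. Every lattice in
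$\SL_m(\R)$ has this property. The following proof uses limits of projective maps
in the manner of Furstenberg \cite{Fur}.

\begin{prop}\label{prop:linear}
If $\Gamma\le\SL_m(\R)$ is discrete and strongly irreducible, then $(\Gamma,A)$
is tame.
\end{prop}
\begin{proof}
Let $\Omega$ be a minimal non-empty closed invariant subset of the projective
space $\mathbb P(\R^m)$. Every non-empty relatively open subset of $\Omega$ has
finitely many translates that cover $\Omega$. The set $\Omega$ is not contained
in a finite union of proper subspaces, since there would be a smallest such
union, and it would be invariant.

Let $\Lambda\subseteq\Gamma$ be infinite. By discreteness it contains a sequence
with $\|g_j\|\to\infty$. Passing to a subsequence, $g_j/\|g_j\|$ converges to a
non-zero singular matrix $\pi$ with image $V$, and $g_j^{-1}V$ converges to a
subspace $V'$ of the same dimension. Choose a non-empty relatively open
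$U\subseteq\Omega$ whose closure misses $\mathbb P(\ker\pi)\cup\mathbb P(V')$.
For large $j$ the compact set $g_j\overline U$ misses $\mathbb P(V)$, and these
sets eventually lie in any given neighborhood of $\mathbb P(V)$. So a subsequence
of them is pairwise disjoint, and Lemma~\ref{lem:wander} applies.
\end{proof}

\section{Groups of polynomial growth}\label{sec:poly}

In the Heisenberg group, finite sets can have infinite sheltered hulls
\cite{EM}, so Lemma~\ref{lem:criterion} does not apply. We show instead that the
hull of two points determines the points up to finitely many possibilities.

Let $\Gamma$ have polynomial growth and not be virtually cyclic. By Gromov's
theorem \cite{Gro}, it has a torsion-free nilpotent normal subgroup $H$ of finite
index. Let $H_0$ be the kernel of the map from $H$ onto its largest torsion-free
abelian quotient $\Z^d$. Then $H_0$ is normal in $\Gamma$. We have $d\ge2$, since
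a finitely generated nilpotent group with virtually cyclic abelianization is
virtually cyclic. Images in $\Gamma/H_0$ are marked with a bar.

\begin{lem}\label{lem:bounded}
If $M$ is finite and $v\in R_A(M)$, then $\sup_n|vA^n\setminus MA^n|<\infty$.
Moreover, $K$ is finite.
\end{lem}
\begin{proof}
Let $n\ge2C$. If $g,g'\in T_{n,C}$, then $\delta_n(g^{-1}g')\le2C$, so
$g^{-1}g'$ has finite order by Lemma~\ref{lem:move}. Hence
$|T_{n,C}|\le[\Gamma:H]$, and the set $X=T_{n,C}A^{-n}\setminus A^{-n}$ has at
most $C[\Gamma:H]$ elements. Suppose that $|vA^n\setminus MA^n|$ is unbounded.
Then for every $C$ we can choose $n\ge2C$ and $c\in vA^n\setminus MA^n$ with
$c^{-1}M\cap X=\emptyset$. The set $c^{-1}M$ also misses $A^{-n}$, so it misses
$T_{n,C}A^{-n}$. This means that $cT_{n,C}\cap MA^n=\emptyset$, and
Lemma~\ref{lem:separate} gives $v\notin R_A(M)$.

It follows that $|g^{-1}g'A^n\setminus A^n|$ is bounded for $g,g'\in K$. By
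Lemma~\ref{lem:move}, $K$ meets each coset of $H$ at most once.
\end{proof}

\begin{lem}\label{lem:fewcosets}
If $M$ is finite, then $R_A(M)$ meets only finitely many cosets of $H_0$.
\end{lem}
\begin{proof}
Choose $r$ with $M\subseteq A^r$ and $A^{-r}H=\Gamma$. Given $v\in R_A(M)$, take
$a\in A^r$ with $x=\overline{av}\in\Z^d$. It suffices to bound $\|x\|$, and we
may assume $x\neq0$. By Lemma~\ref{lem:bounded},
$|x\bar A^n\setminus\bar A^{n+2r}|$ is bounded in $n$.

There is $\kappa$ such that for all $n\geq1$ the set $\bar A^n\cap\Z^d$ has at
least $n^d/\kappa$ elements, all of norm at most $\kappa n$. Each coset of
$\langle x\rangle$ contains at most $2\kappa n/\|x\|+1$ of them, and each coset
that contains one contributes a point to $x\bar A^n\setminus\bar A^n$. Hence
\[\frac{\|x\|}{2\kappa^2}
\le\liminf_{n\to\infty}\frac{|x\bar A^n\setminus\bar A^n|}{n^{d-1}}
\le\liminf_{n\to\infty}\frac{|\bar A^{n+2r}\setminus\bar A^n|}{n^{d-1}}.\]
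The right side does not depend on $x$, and it is finite because
$|\bar A^n|=O(n^d)$.
\end{proof}

The next proof uses orders to single out extreme points, a device applied to
isomorphisms of Cayley graphs in \cite{MMV}.

\begin{lem}\label{lem:pairs}
For every finite $N\subseteq\Gamma$ there are only finitely many pairs $(a,b)$
with $R_A(\{a,b\})=R_A(N)$.
\end{lem}
\begin{proof}
The torsion-free nilpotent group $H$ has a bi-invariant total order. Let $\OO$ be
the finite set consisting of its conjugates under $\Gamma$ and their reverses.
Each order in $\OO$ induces a total order on each coset of $H_0$, with $y<z$ if
$1<zy^{-1}$. We show that for all $a,b\in\Gamma$, the point $a$ is the largest
element of $R_A(\{a,b\})\cap H_0a$ for some order in $\OO$. The same then holds
for $b$, and the statement follows from Lemma~\ref{lem:fewcosets}.

For non-empty finite subsets $X,Y$ of one coset, write $X\prec Y$ if
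$\max X<\max Y$ for every order in $\OO$. This relation is transitive. It is
invariant under left translations, because $\OO$ is invariant under conjugation.
Moreover,
\begin{equation}\label{eq:never}
hX\prec X\quad\text{never holds for } h\in H_0,
\end{equation}
since $h\ge1$ for some order in $\OO$, and for that order $h\max X\ge\max X$.

Suppose that for each order in $\OO$ there is $x>1$ in $H_0$ with
$xa\in R_A(\{a,b\})$. By Lemma~\ref{lem:bounded}, the inclusions
$xaA^n\cap Q\subseteq aA^n\cup bA^n$ for these finitely many $x$ hold for all
cosets $Q$ of $H_0$, with a number of exceptions that is bounded in $n$. If a
non-exceptional coset $Q$ meets $aA^n$, then $x\max(aA^n\cap Q)$ is too large to
lie in $aA^n$, so it lies in $bA^n$. Thus $aA^n\cap Q\prec bA^n\cap Q$.
Translating by $b^{-1}$ and writing $g=b^{-1}a$, we find that for all but
boundedly many cosets $Q$ meeting $A^n$, the coset $gQ$ meets $A^n$ and
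\[g(A^n\cap Q)\prec A^n\cap gQ.\]
In particular $|\bar g\bar A^n\setminus\bar A^n|$ is bounded. By
Lemma~\ref{lem:move} applied to $\Gamma/H_0$, we have $g^e\in H_0$ for some
$e\ge1$. For large $n$ there is a coset $Q$ meeting $A^n$ such that none of
$Q,gQ,\ldots,g^{e-1}Q$ is an exception. Iterating gives
$g^e(A^n\cap Q)\prec A^n\cap Q$, which contradicts \eqref{eq:never}.
\end{proof}

\begin{prop}\label{prop:poly}
If $\Gamma$ has polynomial growth and is not virtually cyclic, then $(\Gamma,A)$
is tame.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:bounded}, $K$ is finite. Fix $s\geq1$ and $v\in A^s$. There is
$n\ge1$ with $p(A^{n+s})<p(A^n)^2$. Otherwise $\log_2p(A^n)$ would grow
exponentially, contrary to Lemma~\ref{lem:count}(c).

Let $\Psi$ be a self-conjugacy with $\bar\Psi(K)=K$. Write $\bar\Psi(vK)=v'K$ and
$N=\Psi(\{1,v\})$. For $x,y\in N$, Lemma~\ref{lem:count}(a) gives
\[p(\{x,y\}A^n)\le p(NA^n)=p(\{1,v\}A^n)\le p(A^{n+s})<p(A^n)^2.\]
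By Lemma~\ref{lem:count}(b), the sets $xA^n$ and $yA^n$ intersect. Fixing
$x\in N$, we see that $x^{-1}N$ is one of the finitely many subsets of
$A^nA^{-n}$. By \eqref{eq:hulls} we have $R_A(N)=R_A(\{1,v'\})$, so
\[R_A(x^{-1}N)=R_A(\{x^{-1},x^{-1}v'\}).\]
By Lemma~\ref{lem:pairs} there are only finitely many possibilities for
$(x^{-1},x^{-1}v')$, and hence for $v'$.
\end{proof}

Theorem~\ref{thm:tame} and Propositions~\ref{prop:finitehulls},
\ref{prop:acyl}, \ref{prop:linear} and~\ref{prop:poly} together give our main
result.

\begin{thm}\label{thm:main}
Let $(\Gamma_1,A_1)$ and $(\Gamma_2,A_2)$ be finitely generated groups such that
$\varphi_{A_1}$ and $\varphi_{A_2}$ are topologically conjugate. Suppose that
$\Gamma_1$ is not virtually cyclic and that one of the following holds:
\begin{enumerate}[(a)]
\item $\Gamma_1$ has polynomial growth;
\item $\Gamma_1$ is acylindrically hyperbolic;
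\item $\Gamma_1$ is a discrete strongly irreducible subgroup of $\SL_m(\R)$;
\item $\Gamma_1$ has no infinite torsion subgroup, and $A_1$ and $A_1^{-1}$ have
finite hulls.
\end{enumerate}
Then there are finite generating sets $B_i\supseteq A_i$ with
$\Cayley(\Gamma_1,B_1)\cong\Cayley(\Gamma_2,B_2)$. In particular $\Gamma_1$ and
$\Gamma_2$ are quasi-isometric.
\end{thm}

\begin{cor}
Hyperbolicity and the number of ends are dynamically recognizable among all
finitely generated groups. Among torsion-free nilpotent groups, the isomorphism
type of the group is dynamically recognizable.
\end{cor}
\begin{proof}
Being virtually cyclic is equivalent to linear growth, which is recognizable by
\cite{EM}. All other groups that are hyperbolic or have more than one end fall
under (b), and both properties are quasi-isometry invariants. The last statement
follows from (a) and a theorem of Morris, Morris and Verret
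\cite[Theorem 1.1]{MMV}: torsion-free nilpotent groups with isomorphic connected
locally finite Cayley graphs are isomorphic.
\end{proof}

\section{Conjugacy of $\varphi_A$, $A\subseteq\Z^d$}\label{sec:Zd}

In this section the notation is additive, and $nA$ is the $n$-fold sumset of $A$.
The following fact is known and is used in \cite{EM}. We include a short proof by
the method of Khovanskii \cite{Kho}.

\begin{lem}\label{lem:Zd}
We have $S_A(nA)\subseteq n\conv(A)$ for all $n$, and $S_A(nA)=nA$ for all large
$n$.
\end{lem}
\begin{proof}
If $v+kA\subseteq(n+k)A$, then $\lambda(v)\le n\max_A\lambda$ for every linear
functional $\lambda$. This gives the first statement.

Consider the Noetherian $\R$-algebra generated by the monomials $x^at$ with
$a\in A$. The monomials $x^vt^n$ with $v\in n\conv(A)\cap\Z^d$ span a module over
it. This module is generated by the monomials with $n<|A|$, as one sees by
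writing $v=\sum_a\alpha_aa$ with $\alpha_a\ge0$ and $\sum_a\alpha_a=n$ and
removing the integer parts of the $\alpha_a$. So the submodule spanned by the
$x^vt^n$ with $v\in S_A(nA)$ is generated by finitely many monomials
$x^{v_i}t^{n_i}$. For large $n$ we get
$S_A(nA)=\bigcup_i(v_i+(n-n_i)A)\subseteq nA$.
\end{proof}

\begin{thm}\label{thm:Zd}
Let $A_1,A_2$ be generating sets of $\Z^d$, $d\ge2$, such that $\varphi_{A_1}$
and $\varphi_{A_2}$ are topologically conjugate. Then there is $g\in\GL_d(\Z)$
with $g(nA_1)=nA_2$ for all large $n$, and hence $g(\conv(A_1))=\conv(A_2)$. If
$A_1$ is sheltered, for instance if $A_1=\conv(A_1)\cap\Z^d$, then $g(A_1)=A_2$.
\end{thm}
\begin{proof}
Let $f$ be as in Theorem~\ref{thm:tf}. Composing $\Phi$ with a translation, we
may assume that $f(0)=0$. By Lemma~\ref{lem:Zd}, $f$ is an isomorphism between
two connected locally finite Cayley graphs of $\Z^d$. Ryabchenko \cite{Rya}
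proved that every such isomorphism is affine; see also \cite[Theorem 1.3]{MMV}.
So $g=f$ lies in $\GL_d(\Z)$. Theorem~\ref{thm:tf} and Lemma~\ref{lem:Zd} give
$g(nA_1)=nA_2$ for large $n$.

Now let $A_1$ be sheltered. Replacing $A_2$ by $g^{-1}(A_2)$, we may assume that
$f$ is the identity. Then $A_2\subseteq S_{A_2}(A_2)=S_{A_1}(A_1)=A_1$. Take $n$
so large that
\[W:=nA_1=nA_2=S_{A_2}(nA_2),\qquad Y:=(n+1)A_1=(n+1)A_2,\]
and $W\supseteq A_1-A_1-A_2$. If $N+A_2=Y$, then $N\subseteq W$, and so
$N+A_1=Y$. Since $\Phi(Y)=Y$, the set $Y$ has the same finite number of preimages
under both maps. It therefore has the same preimages.

Suppose that $A_2\ne A_1$, and let $N=W\setminus(-A_2)$. Then $0\notin N+A_2$, so
$N+A_2\neq Y$. On the other hand, a point $y\in Y\setminus(N+A_1)$ would lie in
$A_1-A_2$. Then $y-A_1\subseteq W$, and hence $y-A_1\subseteq-A_2$, which is
impossible because $|A_1|>|A_2|$. So $N+A_1=Y$, a contradiction.
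\end{proof}

Since $\varphi_A^m=\varphi_{mA}$, we obtain a complete classification up to
powers.

\begin{cor}
Let $A_1,A_2$ be generating sets of $\Z^d$, $d\ge2$. The maps $\varphi_{A_1}^m$
and $\varphi_{A_2}^m$ are topologically conjugate for some $m\ge1$ if and only if
$g(nA_1)=nA_2$ for some $n\ge1$ and some $g\in\GL_d(\Z)$.
\end{cor}

\section{Limits of the reconstruction}\label{sec:limits}

We first show that one cannot always take $B_i=A_i$ in Theorem~\ref{thm:main}.

\begin{exam}\label{ex:torsion}
For $i=1,2$ let $C_i=(\Z/6\Z)\setminus\{i,-i\}$, and define $\psi_i(M)=M+C_i$ on
$\PP(\Z/6\Z)$. We have $x\notin\psi_i(M)$ if and only if
$M\subseteq\{x-i,x+i\}$. So $\psi_i$ maps the six singletons injectively to sets
of size four, and the six pairs $\{x-i,x+i\}$ injectively to sets of size five.
It maps every other non-empty set to $\Z/6\Z$. Hence there is a permutation
$\sigma$ of $\PP(\Z/6\Z)$ that fixes $\emptyset$ and $\Z/6\Z$ and satisfies
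$\sigma\psi_1=\psi_2\sigma$.

Let $(\Gamma,A)$ be any finitely generated group with $A=A^{-1}$, and consider
the generating sets
\[A_i=(\{1\}\times C_i)\cup\bigl((A\setminus\{1\})\times\Z/6\Z\bigr)\]
of $\Gamma\times\Z/6\Z$. Write $M_g\subseteq\Z/6\Z$ for the fibre of a set $M$
over $g\in\Gamma$. The fibre of $\varphi_{A_i}(M)$ over $g$ is $\Z/6\Z$ if
$M_h\ne\emptyset$ for some neighbor $h\neq g$ of $g$, and it is $\psi_i(M_g)$
otherwise. Applying $\sigma$ in every fibre therefore conjugates $\varphi_{A_1}$
to $\varphi_{A_2}$.

The two Cayley graphs are not isomorphic. Ignoring loops, a fibre spans a
triangular prism for $i=1$ and a copy of $K_{3,3}$ for $i=2$. Both are
$3$-regular, so the number of triangles through a vertex that leave its fibre is
the same in the two Cayley graphs. Inside its fibre, a vertex lies in one
triangle for $i=1$ and in none for $i=2$.
\end{exam}

Two natural statements remain unproved. The first is Theorem~\ref{thm:main}
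without any hypothesis on the groups.

\begin{quest}
If $\varphi_{A_1}$ and $\varphi_{A_2}$ are topologically conjugate, must
$\Gamma_1$ and $\Gamma_2$ share a Cayley graph, or at least be quasi-isometric?
\end{quest}

The second is Corollary~\ref{cor:exact} for generating sets that are not
sheltered. We do not know the answer even for $\Z^2$.

\begin{quest}
Among torsion-free groups, does the conjugacy class of $\varphi_A$ determine
$\Cayley(\Gamma,A)$?
\end{quest}

\end{document}
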